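\documentclass[amsmath,amssymb,aps,prd,twocolumn]{revtex4}

\newcommand{\D}{{\cal D}}
\newcommand{\N}{{\cal N}}
\newcommand{\sKS}{s_\mathrm{KS}}
\newcommand{\VEV}[1]{\left\langle{#1}\right\rangle}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bv}{{\bf v}}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{Kolmogorov-Sina\"i entropy of classical Yang-Mills dynamics
at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The rate at which chaotic gluon fields produce entropy has so far been
extracted from simulations on small lattices. We calculate it analytically
at weak coupling, for any SU($N_c$), in and out of equilibrium. The sum of
the positive Lyapunov exponents is written as a fluctuation determinant,
which is evaluated by summing ring diagrams. It is governed by the scale
$\kappa=[g^2N_c n/(N_c^2-1)]^{1/3}$, where $n$ is the gluon density. For
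any isotropic spectrum the sum per unit volume is
$(N_c^2-1)(1+2^{-1/3})\kappa^4/(8\sqrt3\,\pi^{2/3})$. We also obtain the
first correction and the formula for anisotropic spectra. The result
contains no lattice spacing and no fitted constant. At weak coupling it
replaces the powers $1/4$ and $1$ of the energy density, which were
inferred from simulations, by the power $4/3$.
\end{abstract}
\maketitle

\section{Introduction}
\label{Sec:Intro}

The matter created in relativistic heavy ion collisions behaves as a fluid
after about 1 fm/$c$, so most of its entropy must be generated very
early~\cite{Review}. During this period the gluon modes are highly occupied
and can be described by classical Yang-Mills (CYM) fields. The
Weibel~\cite{Weibel} and Nielsen-Olesen~\cite{NO} instabilities of such
fields have long been discussed as causes of rapid thermalization.

A more general measure of instability is the spectrum of Lyapunov exponents
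$\lambda_i$, the rates at which neighboring trajectories separate. As is
customary, we call
\begin{equation}
S_\mathrm{KS}=\sum_{\lambda_i>0}\lambda_i\equiv V\sKS
\end{equation}
the Kolmogorov-Sina\"i (KS) entropy. It gives the growth rate of the
coarse grained Husimi-Wehrl entropy~\cite{KMOS}.

Kunihiro {\em et al.}~\cite{Kunihiro} computed this sum for SU(3) on a
noncompact $4^3$ lattice with spacing $a$. In physical units their fit is
\begin{equation}
\sKS\simeq 2\,(g^2\varepsilon)^{1/4}/a^3\ ,
\label{Eq:quarter}
\end{equation}
where $\varepsilon$ is the energy density. They deduced an equilibration
time of about $5/T$ and identified the choice of $a$ as its main
uncertainty. For the compact SU(2) theory, Gong~\cite{Gong} had proposed a
different law,
\begin{equation}
\sKS\simeq g^2\varepsilon/9\ .
\label{Eq:linear}
\end{equation}
Both forms rest on a scaling assumption combined with numerical data.

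In this work we derive $\sKS$ from the equations of motion. We consider a
homogeneous ensemble of weakly interacting gluon waves with number density
$n$ and typical momentum $Q$, and define
\begin{equation}
\kappa^3=\frac{g^2N_c\,n}{d_A}\ ,\qquad d_A=N_c^2-1\ .
\label{Eq:kappa}
\end{equation}
Weak coupling means $\eta\equiv\kappa/Q\ll1$. For an isotropic spectrum
with Debye mass $m$ our result is
\begin{align}
\sKS&=d_A\left[c_0\,\kappa^4
-c_1\,m^2\kappa^2\left(\ln\frac{\kappa^2}{m^2}+C\right)\right],
\label{Eq:main}\\
c_0&=\frac{1+2^{-1/3}}{8\sqrt3\,\pi^{2/3}}\simeq0.06035\ .
\label{Eq:c0}
\end{align}
The constants $c_1\simeq0.00659$ and $C\simeq2.604$ are given in closed
form in Eq.~(\ref{Eq:c1}). Up to logarithms, the second term is of relative
order $\eta$ and the omitted terms are of relative order $\eta^2$. This has
three consequences.\\
i) The KS entropy has a continuum limit at fixed spectrum. To leading order
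it depends on an isotropic spectrum only through $n$.\\
ii) It grows as $(g^2\varepsilon)^{4/3}$ at fixed $Q$. Neither
(\ref{Eq:quarter}) nor (\ref{Eq:linear}) describes the gauge invariant
theory at weak coupling and large volume.\\
iii) It is dominated by momentum transfers $\kappa\gg m$. The
nonperturbative magnetic sector does not enter at this order.

The starting point of the derivation is an exact identity. We evaluate it
in resummed perturbation theory and estimate the omitted terms by power
counting. The result therefore has the same status as the ring contribution
to the pressure of a plasma. We do not claim a mathematical bound on the
remainder.

Section~\ref{Sec:Theory} reviews earlier work, derives the identity and
introduces the scales. Section~\ref{Sec:Results} contains the calculation,
two checks, the corrections and the equilibration time.

\section{Theoretical background}
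\label{Sec:Theory}

\subsection{Chaos in Yang-Mills fields}

Chaos was first found for spatially constant gauge
fields~\cite{Matinyan} and then on the lattice~\cite{MT}, where the largest
exponent is close to twice the plasmon damping rate~\cite{BGM}. Complete
spectra on lattices of up to $6^3$ sites indicated that $S_\mathrm{KS}$ is
extensive~\cite{Gong,Bolte}. The study of Ref.~\cite{Kunihiro} was extended
to glasma-like initial conditions~\cite{Iida} and to direct simulations of
the Husimi-Wehrl entropy~\cite{Tsukiji}. Recently the largest exponent has
been measured in the expanding glasma~\cite{Pooja}.

Analytic work at weak coupling has concentrated on the largest exponent,
which follows from a ladder sum~\cite{Stanford}. In Yang-Mills theory this
approach is sensitive to the magnetic scale~\cite{Skuratovsky}. The KS
entropy itself has been calculated by kinetic theory for dilute gases of
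classical particles~\cite{vanBeijeren}. We know of no corresponding
calculation for a gauge field.

Several of our tools are standard. Relations between growth rates and
determinants go back to Gel'fand and Yaglom~\cite{GY} and to
Thouless~\cite{Thouless}. The determinant of a Bogoliubov matrix is known
to give the vacuum persistence probability~\cite{DeWitt}. The connection
between squeezing and the KS entropy is discussed in
Refs.~\cite{KMOS,BHY}, and that between chaos and the imaginary part of the
one-loop effective potential in Ref.~\cite{MM}. We also use ring
summation~\cite{GMB} and the hard loop expansion~\cite{BI}. What is new is
the evaluation of the determinant in a fluctuating gauge field, the scale
$\kappa$ that emerges from it, and the resulting formulas for $\sKS$.

\subsection{Lyapunov exponents and the fluctuation determinant}
\label{Sec:Det}

Consider a system with $M$ degrees of freedom whose tangent vector obeys
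\begin{equation}
\D\,\xi\equiv\ddot\xi+K(t)\,\xi=0\ ,
\label{Eq:tangent}
\end{equation}
with $K$ real and symmetric. We choose a positive matrix $\Omega$ and
measure distances in the tangent space by $|b|$, where
$b=\Omega^{1/2}\xi-i\Omega^{-1/2}\dot\xi$. The evolution over a time $\tau$
has the form
\begin{equation}
b(\tau)=\alpha\,b(0)+\beta\,b^*(0)\ .
\end{equation}
This map is symplectic, so its singular values come in pairs $e^{\pm r_i}$
with $r_i\ge0$. The orthogonal factors in its singular value decomposition
can be chosen to act on $b$ as unitary matrices $u_1,u_2$~\cite{Arvind}.
Hence $\alpha=u_1\,\mathrm{diag}(\cosh r_i)\,u_2$, and
\begin{equation}
W(\tau)\equiv\ln|\det\alpha|=\sum_i\ln\cosh r_i\ .
\label{Eq:W}
\end{equation}
It follows that
\begin{equation}
0\le\sum_i r_i-W\le M\ln2\ .
\label{Eq:sandwich}
\end{equation}
The rates $r_i/\tau$ are the finite-time Lyapunov exponents, so
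$W/\tau\to S_\mathrm{KS}$ for any choice of $\Omega$.
(Reference~\cite{Kunihiro} defines finite-time exponents through
eigenvalues. We use singular values, whose limits define the $\lambda_i$.)
At finite $\tau$, $W$ is the Wehrl entropy gained by a minimal wave packet
under the linearized flow, and $e^{-W}$ is the probability that no
fluctuation quanta are produced.

We now regard $\D$ as an operator on $[0,\tau]$ with the Feynman boundary
conditions
\begin{equation}
\dot\xi(0)=i\Omega\,\xi(0)\ ,\qquad
\dot\xi(\tau)=-i\Omega\,\xi(\tau)\ .
\label{Eq:bc}
\end{equation}
Let $Y$ and $Z$ be the matrix solutions of (\ref{Eq:tangent}) that satisfy
the first and the second condition, respectively, with
$Y(0)=Z(\tau)=\Omega^{-1/2}$. Their Wronskian is constant. Evaluating it at
$t=\tau$ gives
\begin{equation}
Z^T\dot Y-\dot Z^TY=2i\alpha\ .
\end{equation}
For $t\le t'$ the Green function of $\D$ is therefore
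$G(t,t')=-Y(t)(2i\alpha)^{-1}Z^T(t')$. Under a variation of $K$,
\begin{equation}
\frac{d}{dt}\left(Z^T\delta\dot Y-\dot Z^T\delta Y\right)
=-Z^T\delta K\,Y\ .
\end{equation}
Integration gives $2i\,\delta\alpha=-\int dt\,Z^T\delta K\,Y$, or
\begin{equation}
\delta\ln\det\alpha=\int_0^\tau\!dt\ \mathrm{tr}\,[G(t,t)\,\delta K]
=\delta\ln\mathrm{Det}\,\D\ .
\end{equation}
Since $|\det\alpha|\ge1$ for every real symmetric $K(t)$, this can be
integrated from the free operator $\D_0$ without meeting a zero. A free
field has $W=O(\ln\tau)$, and we obtain the exact relation
\begin{equation}
S_\mathrm{KS}=\lim_{\tau\to\infty}\frac1\tau
\ln\left|\mathrm{Det}\,(\D_0^{-1}\D)\right|\ .
\label{Eq:exact}
\end{equation}
As an example, the inverted oscillator $K=-\lambda^2$ gives
$\int\frac{d\omega}{2\pi}\ln(1+\lambda^2/\omega^2)=\lambda$.

\subsection{Linearized Yang-Mills equation}

In the temporal gauge the Hamiltonian is
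\begin{align}
H&=\int d^3x\left(\frac12E_i^aE_i^a+\frac14F_{ij}^aF_{ij}^a\right),\\
F_{ij}^a&=\partial_iA_j^a-\partial_jA_i^a+gf^{abc}A_i^bA_j^c\ .
\end{align}
The variation $\xi=\delta A$ obeys (\ref{Eq:tangent}) with
$K=\delta^2H/\delta A\,\delta A$. As a regulator we use the gauge invariant
Kogut-Susskind lattice~\cite{KS}. There the tangent equation again takes
the form (\ref{Eq:tangent}) in a frame that is parallel transported along
the trajectory. Gauge transformations and the conserved Gauss charges add
only vanishing exponents. At long wavelengths
\begin{equation}
\D_0(\omega,\bq)=(q^2-\omega^2)P_T-\omega^2P_L\ ,
\label{Eq:D0}
\end{equation}
where $P_T$ and $P_L$ project transverse and parallel to $\bq$.

The background consists mostly of hard transverse waves,
\begin{equation}
{\bf A}^a=\sum_{\bp,s}\frac{1}{\sqrt{2\omega_\bp V}}
\left(\boldsymbol\epsilon_{\bp s}\,c^a_{\bp s}\,e^{i\bp\cdot{\bf x}}
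+\mathrm{c.c.}\right).
\end{equation}
To leading order the amplitudes $c\propto e^{-i\omega_\bp t}$ are
independent Gaussian variables. We take $\VEV{|c^a_{\bp s}|^2}=f(\bp)$ for
all colors and both polarizations, so that
\begin{equation}
\kappa^3=2g^2N_c\int_\bp f\ ,\qquad
\int_\bp\equiv\int\frac{d^3p}{(2\pi)^3}\ .
\label{Eq:kappaf}
\end{equation}
Here $f$ is the action per mode, and $\kappa$ is a classical quantity.

Gauge invariance fixes the coupling of these waves to a slowly varying
field through the substitution $\omega_\bp\to\omega_{\bp-g{\bf A}^aT^a}$,
with adjoint generators $T^a$. We split the tangent vector into a soft part
$\xi_s$ and hard amplitudes $\delta c,\delta\bar c$. To leading order in
$q/Q$ the second variation of the action is
\begin{align}
S_2=&\int d^4x\left(-\frac12\,\xi_s\D_0\,\xi_s
+\xi_s\cdot\delta{\bf j}\right)\nn
&+\int dt\sum_{\bp,s}\delta\bar c_\bp\,
(i\partial_t-\omega_\bp)\,\delta c_\bp\ ,
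\label{Eq:S2}\\
\delta{\bf j}^a(\bq)=&\ \frac gV\sum_{\bp,s}\bv
\left(c^\dagger_\bp T^a\delta c_{\bp+\bq}
+\delta\bar c_{\bp-\bq}T^ac_\bp\right),
\label{Eq:j}
\end{align}
where $\bv=\partial\omega_\bp/\partial\bp$. This holds both in the
continuum and on the lattice~\cite{BMS}.

\subsection{Physical scales}
\label{Sec:Scales}

We assume that $f$ is smooth, falls rapidly for $p\gg Q$, and grows no
faster than $1/p$ for $p\ll Q$. Thus $g^2N_cf\lesssim\eta^3Q/p$. This class
includes the thermal lattice ensemble, for which $Q\sim1/a$. The Debye mass
and the magnetic scale $\gamma$, which also sets the damping rate of the
waves, are~\cite{BI,AMY}
\begin{equation}
m^2=4g^2N_c\int_\bp\frac fp\sim\eta\,\kappa^2\ ,\qquad
\gamma\sim\eta^2\kappa\ .
\end{equation}
The scales are therefore ordered as
\begin{equation}
\gamma\ll m\ll\kappa\ll Q\ .
\end{equation}
For a Bose spectrum they are $g^2T$, $gT$, $g^{2/3}T$ and $T$. We omit
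logarithms in all such estimates.

We calculate the bulk term of $\VEV{W}$, which is proportional to $V\tau$.
In equilibrium it gives the sum of the global exponents. Out of
equilibrium, collisions change $f$ in a time $\eta^{-6}/Q$~\cite{AMY}. With
a cutoff at a fixed multiple of $Q$, the difference (\ref{Eq:sandwich}) is
negligible once $\tau\gg Q^3/\kappa^4=\eta^{-4}/Q$. Between these two times
the bulk term gives the sum of the intermediate exponents, the regime
emphasized in Ref.~\cite{Kunihiro}.

\section{Entropy production in classical Yang-Mills evolution}
\label{Sec:Results}

\subsection{Sum of the Lyapunov exponents}
\label{Sec:LO}

We separate soft and hard modes at a momentum $\Lambda$ with
$\kappa\ll\Lambda\ll Q$. The determinant factorizes,
\begin{equation}
\mathrm{Det}\,\D=\mathrm{Det}\,\D_{hh}\
\mathrm{Det}\left(\D_{ss}-\D_{sh}\D_{hh}^{-1}\D_{hs}\right).
\label{Eq:Schur}
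\end{equation}
We write the last operator as $\D_0+\Pi+\delta\Pi$, where $\Pi$ is the
ensemble average and $\delta\Pi$ the fluctuation. The leading term comes
from $\Pi$. The factor $\mathrm{Det}\,\D_{hh}$ and the effect of
$\delta\Pi$ are treated in Sec.~\ref{Sec:Power}.

To find $\Pi$ we solve the hard equations that follow from (\ref{Eq:S2})
for $\xi_s\propto e^{-i\omega t+i\bq\cdot{\bf x}}$. With
$\Omega=\omega_\bp$, the conditions (\ref{Eq:bc}) read $\delta c(0)=0$ and
$\delta\bar c(\tau)=0$. Thus $\delta c$ is retarded and $\delta\bar c$ is
advanced:
\begin{align}
\delta c_{\bp+\bq}&=-\frac{g\,(\bv\cdot\xi_s^a)\,T^ac_\bp}
{\omega-\bv\cdot\bq+i0}\ ,\nn
\delta\bar c_{\bp-\bq}&=+\frac{g\,(\bv\cdot\xi_s^a)\,c^\dagger_\bp T^a}
{\omega-\bv\cdot\bq-i0}\ .
\label{Eq:dc}
\end{align}
We insert these into (\ref{Eq:j}) and average, using
$\mathrm{tr}\,T^aT^b=N_c\delta^{ab}$. The principal values cancel and the
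delta functions add. This gives $\VEV{\delta{\bf j}}=i\N\xi_s$, or
$\Pi=-i\N$, with
\begin{equation}
\N_{ij}=2g^2N_c\int_\bp f(\bp)\,v_iv_j\,
2\pi\delta(\omega-\bv\cdot\bq)\ .
\label{Eq:N}
\end{equation}

This step is the origin of the scale $\kappa$. In ordinary linear response
both denominators in (\ref{Eq:dc}) are retarded. The two terms then cancel
completely, and the next order in $q/Q$ gives the hard loop self-energy
$\Pi_R\sim m^2$. In the determinant the larger term $\N\sim\kappa^3/q$
survives, and it competes with $\D_0$ at $q\sim\kappa$.

The averaged operator is translation invariant and diagonal in color. The
bulk term of its determinant is the ring sum
\begin{equation}
\sKS=d_A\int\frac{d\omega\,d^3q}{(2\pi)^4}\,
\ln\left|\det\left(1+\D_0^{-1}\Pi\right)\right|\ ,
\label{Eq:ring}
\end{equation}
where the remaining determinant is $3\times3$.

The matrix $\N$ is real and nonnegative, and it vanishes unless
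$x\equiv\omega/q$ lies in $[-1,1]$. The eigenvalues of $\D_0^{-1}\N$ equal
those of $\N^{1/2}\D_0^{-1}\N^{1/2}$ and are therefore real. By homogeneity
they have the form $\mu_k(x,\hat\bq)/q^3$, $k=1,2,3$. Each contributes
$\frac12\ln(1+\mu_k^2/q^6)$ to the integrand. The radial integral converges
at both ends, so we may send $\Lambda/\kappa$ to infinity:
\begin{equation}
\frac12\int_0^\infty dq\,q^3\ln\left(1+\frac{\mu^2}{q^6}\right)
=\frac{\pi}{4\sqrt3}\,|\mu|^{4/3}\ .
\end{equation}
The leading order result for a general spectrum is thus
\begin{equation}
\sKS=\frac{d_A}{16\sqrt3\,\pi^2}\int\frac{d\Omega_{\hat\bq}}{4\pi}
\int_{-1}^1dx\sum_k|\mu_k(x,\hat\bq)|^{4/3}\ .
\label{Eq:general}
\end{equation}

The pole of $\D_0^{-1}$ at $\omega=0$, which is peculiar to the temporal
gauge, drops out. Indeed, for $\bv\cdot\bq=\bv'\cdot\bq=\omega$,
\begin{equation}
\bv\cdot\D_0^{-1}\bv'=\frac{\bv\cdot\bv'-1}{q^2-\omega^2}\ .
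\label{Eq:vDv}
\end{equation}
This is the gauge independent interaction of two conserved currents, and
the $\mu_k$ depend on $\D_0$ only through it.

For an isotropic spectrum in the continuum, Eq.~(\ref{Eq:N}) becomes
\begin{equation}
\N=\frac{\pi\kappa^3}{q}\left(x^2P_L+\frac{1-x^2}{2}P_T\right),
\qquad|x|<1\ .
\end{equation}
Dividing by (\ref{Eq:D0}), we find eigenvalues that do not depend on $x$,
\begin{equation}
\mu_L=-\pi\kappa^3\ ,\qquad
\mu_T=\frac{\pi\kappa^3}{2}\quad\text{(twice)}\ .
\label{Eq:mu}
\end{equation}
Then $\sum_k|\mu_k|^{4/3}=\pi^{4/3}(1+2^{-1/3})\kappa^4$, and
(\ref{Eq:general}) gives $\sKS=c_0d_A\kappa^4$ with $c_0$ as in
(\ref{Eq:c0}).

\subsection{Stretching factors and collision rate}
\label{Sec:Checks}

As a first check we obtain the $r_i$ directly from the causal evolution,
without the determinant. The cancellation of the leading retarded response
means that the components of $\delta{\bf j}$ have vanishing Poisson
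brackets with each other at this order. The current therefore keeps its
free time dependence. Its Fourier components are spacelike, so it does not
radiate and $\xi_s=\D_0^{-1}\delta{\bf j}$. Apart from free rotation, the
hard amplitudes then undergo the canonical transformation generated by
\begin{equation}
\Phi=\frac12\int d^4x\ \delta{\bf j}\cdot\D_0^{-1}\delta{\bf j}\ .
\end{equation}

For the spherical distribution $\VEV{|\delta c|^2}=1/2$, the covariance of
(\ref{Eq:j}) is just $\N$. Hence $\Phi=\sum(\mu_k/q^3)X^2$, where the $X$
are commuting orthonormal coordinates with $\VEV{X^2}=1/2$. There is one
for each color, each $k$ and each Fourier mode $(\omega,\bq)$. Their
conjugate momenta are sheared,
\begin{equation}
P\to P+\frac{2\mu_k}{q^3}\,X\ .
\end{equation}
The singular values of this shear satisfy
\begin{equation}
\sinh r=|\mu_k|/q^3\ .
\end{equation}
Inserting them into (\ref{Eq:W}) reproduces the integrand
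$\frac12\ln(1+\mu_k^2/q^6)$.

This also explains the mechanism. A perturbation of the color density of
the waves creates a field, which shifts the phases of the other waves. The
shift exceeds the original perturbation when $q\lesssim\kappa$. Of order
$d_A\kappa^4$ new directions are stretched in this way per unit volume and
time.

The second check concerns the normalization. Since $e^{-W}$ is a vacuum
persistence probability, $W$ must count binary collisions wherever the Born
approximation holds. We expand the integrand for $q\gg\kappa$, use
(\ref{Eq:mu}), and change variables to $\hat t=q^2(1-x^2)$. This gives
\begin{equation}
\frac{d\sKS}{d\hat t}=\frac{d_A\kappa^6}{8\pi\hat t^{\,2}}
=\frac{n^2}{2}\,\frac{g^4N_c^2}{4\pi d_A\,\hat t^{\,2}}\ .
\label{Eq:tail}
\end{equation}
For SU(3) the last factor is $9\pi\alpha_s^2/(2\hat t^{\,2})$, the known
small-angle gluon cross section $d\sigma/d\hat t$~\cite{Combridge}. The
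flux factor $1-\bv\cdot\bv'$ averages to one, so (\ref{Eq:tail}) is exactly
the collision rate per unit volume.

\subsection{Low- and high-momentum corrections}
\label{Sec:Power}

We now estimate the terms that (\ref{Eq:ring}) omits.

i) {\em Hard determinant.} Interactions that conserve the number of
fluctuation quanta act unitarily on $b$ and by themselves do not contribute
to $W$. The expansion of $\ln|\mathrm{Det}\,\D_{hh}|$ thus begins with the
rate of pair creation. A single on-shell wave has no phase space to decay
into a pair, so the first term is the binary collision rate with
$q>\Lambda$. Its small-angle part is (\ref{Eq:tail}), which cancels the
dependence of the soft factor on $\Lambda$. The rest is of order
$\kappa^6/Q^2=\eta^2\kappa^4$. Nearly collinear splitting becomes possible
through the width of the waves~\cite{AMY}. Its rate is of order
$g^2n\gamma\sim\eta^2\kappa^4$.

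ii) {\em Soft background fields.} Background modes with momenta near
$\kappa$ have $g^2N_c\VEV{A^2}\sim\gamma\kappa$. Each pair of insertions
therefore costs a factor $\gamma/\kappa\sim\eta^2$. The same factor governs
the widths of the hard waves and the non-Gaussian correlations produced by
soft exchange. Modes with momenta $p\ll\kappa$ enter the gauge invariant
determinant through their field strength,
$g^2N_c\VEV{F^2}\sim\gamma p^3$, and are not enhanced in the infrared.

iii) {\em Fluctuations of the hard waves.} We expand in $\delta\Pi$, with
the resummed propagator $D=(\D_0+\Pi)^{-1}$. The linear term averages to
zero. In the quadratic term, Wick's theorem ties the two hard momenta
together within $O(\kappa)$. This leaves
$g^4N_c^2\int_\bp f^2\sim\kappa^6/Q^3$, and the term has the form
\begin{equation}
\frac{\kappa^6}{Q^3}\int d^4q\,d^4q'\,
\frac{D_{vv}(q)\,D_{vv}(q')\,\delta(u-u')}{(u\pm i0)(u'\pm i0)}\ .
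\label{Eq:fluct}
\end{equation}
Here $u=\omega-\bv\cdot\bq$ and $D_{vv}=\bv\cdot D\bv\sim\kappa^{-2}$. For
equal signs, (\ref{Eq:fluct}) is of order $\eta^3\kappa^4$.

For opposite signs the poles pinch the contour. This would produce a term
in $W$ that grows as $\tau^2$, so the recoil must be kept. It separates the
poles by
\begin{align}
\Delta&=\omega_{\bp+\bq}+\omega_{\bp-\bq'}
-\omega_\bp-\omega_{\bp+\bq-\bq'}\nn
&\simeq q_iq'_j\,\frac{\partial^2\omega_\bp}{\partial p_i\partial p_j}
\sim\eta\,\kappa\ .
\end{align}
The $u$ integral now gives $1/(\Delta\pm i0)$, which is integrable over
$\bq$ and $\bq'$. The term is linear in $\tau$ and of order
$\eta^2\kappa^4$. In the same way, a connected average of $\ell$ factors
$\delta\Pi$ has a single hard momentum integral and is suppressed by
$\eta^{3(\ell-1)}$. Its $\ell$ denominators give at most $\ell-1$ factors
$\kappa/\Delta$, so its net order is $\eta^{2(\ell-1)}$.

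This small parameter has a simple meaning. Diffraction makes a wave packet
lose track of earlier shears after a time $1/\Delta\sim Q/\kappa^2$.
Stretching a finite fraction of all directions takes a time
$Q^3/\kappa^4$, which is longer by $\eta^{-2}$. Successive shears thus act
on unrelated directions, and $W$ continues to grow linearly.

All three classes are of relative order $\eta^2$. The correction of order
$\eta$ is therefore contained in (\ref{Eq:ring}).

\subsection{Next-to-leading order}
\label{Sec:NLO}

We need $\Pi$ to first order in $q/Q$, and we take an isotropic spectrum in
the continuum. Feynman and retarded propagators have the same principal
value, so $\mathrm{Re}\,\Pi=\mathrm{Re}\,\Pi_R$. The first recoil
corrections to $\N$ are proportional to $\delta(u)$ times one power of
$(\omega,\bq)$, or to $\delta'(u)$ times two powers. Both are odd under
$(\omega,\bq)\to-(\omega,\bq)$ and cancel between the two terms of
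(\ref{Eq:j}).

With the standard hard loop self-energy~\cite{BI}, the eigenvalues of
$1+\D_0^{-1}\Pi$ are
\begin{equation}
1+\frac{m^2\chi_k(x)}{q^2}-\frac{i\mu_k}{q^3}\,\theta(1-x^2)\ ,
\end{equation}
where
\begin{align}
\chi_L&=1-\frac x2\ln\left|\frac{1+x}{1-x}\right|\ ,\nn
\chi_T&=\frac12\left(\frac1{1-x^2}-\chi_L\right).
\end{align}

The eigenvalues of $1+\D_0^{-1}\Pi_R$ are analytic and have no zeros in the
upper half of the $\omega$ plane, since the isotropic plasma is stable.
They approach $1+O(\omega^{-2})$ at infinity. The frequency integral of
their logarithm thus vanishes, and we may subtract it from (\ref{Eq:ring}).
This removes the region $|x|>1$. For $|x|<1$ we can drop
$\mathrm{Im}\,\Pi_R$ in the subtracted term, with an error of order
$m^4\sim\eta^2\kappa^4$. Setting $q^2=|\mu_k|^{2/3}y$, we obtain
\begin{align}
\sKS&=\frac{d_A}{2\pi^3}\sum_k|\mu_k|^{4/3}\int_0^1dx\,
J\!\left(\frac{m^2\chi_k(x)}{|\mu_k|^{2/3}}\right),
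\label{Eq:sJ}\\
J(w)&=\frac14\int_0^\infty dy\,y\,
\ln\left[1+\frac{1}{y(y+w)^2}\right].
\end{align}
For small $w$ one has $J=J_0+J_1w+O(w^2\ln|w|)$, with
\begin{equation}
J_0=\frac{\pi}{4\sqrt3}\ ,\quad
J_1=-\frac12\int_0^\infty\!\frac{dy}{1+y^3}=-\frac{\pi}{3\sqrt3}\ .
\end{equation}
The terms containing $\chi_L$ can be expanded directly, and
$\int_0^1\chi_L\,dx=1/2$.

The pole of $\chi_T$ at the light cone has to be kept inside $J$. For this
we use the Mellin transform. The substitution $y=\rho R$, $w=(1-\rho)R$
factorizes the double integral and gives, for $0<\mathrm{Re}\,z<1$,
\begin{equation}
\tilde J(z)\equiv\int_0^\infty\!dw\,w^{z-1}J(w)
=\frac{\pi\,B\!\left(z,\frac{4-z}3\right)}
{4(z+2)\sin\frac{\pi(z+2)}3}\ ,
\end{equation}
where $B$ is the beta function. Near $z=-1$,
\begin{align}
\tilde J(z)&=J_1\left[\frac1{z+1}+a_1+\dots\right],\nn
a_1&=\frac32\ln3-\frac12-\frac{5\pi}{6\sqrt3}\ .
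\end{align}
We invert the transform, use
$\int_0^1(1-x^2)^z\,dx=\frac12B(z+1,\frac12)$, and move the contour past
the simple pole at $z=0$ and the double pole at $z=-1$. Up to terms of
order $w^2$ times logarithms,
\begin{equation}
\int_0^1\!dx\,J\!\left(\frac{w}{1-x^2}\right)
=J_0+\frac{J_1w}{2}\left(\ln\frac4w+a_1\right).
\end{equation}

We apply this with $w=m^2/(2\mu_T^{2/3})$. The term of order $m^2$ in
(\ref{Eq:sJ}) is then
\begin{equation}
\frac{d_AJ_1m^2}{4\pi^3}\left[|\mu_L|^{2/3}
+\mu_T^{2/3}\left(\ln\frac{8\mu_T^{2/3}}{m^2}+a_1-1\right)\right].
\end{equation}
With (\ref{Eq:mu}), this is the second term of (\ref{Eq:main}), where
\begin{align}
c_1&=\frac{(\pi/2)^{2/3}}{12\sqrt3\,\pi^2}\ ,\nn
C&=2^{2/3}+\ln8+\frac23\ln\frac\pi2+\frac32(\ln3-1)
-\frac{5\pi}{6\sqrt3}\ .
\label{Eq:c1}
\end{align}

\subsection{Anisotropic, self-similar and lattice spectra}
\label{Sec:Spectra}

Equation~(\ref{Eq:general}) also applies to anisotropic spectra, as long as
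the fields generated by the Weibel instability satisfy $gF\ll\kappa^2$. At
fixed anisotropy the unstable modes have momenta and growth rates of order
$m$. Their growth rates add up to $m^4\sim\eta^2\kappa^4$ per unit volume,
a small part of the KS entropy.

Longitudinal expansion drives the spectrum toward an oblate shape. We
evaluate (\ref{Eq:general}) in the extreme case, where the velocities are
spread uniformly over the transverse plane. This limit is taken after
$\eta\to0$. Let $\theta$ be the polar angle of $\bq$, and put
$x=\sin\theta\cos\phi$. The delta function in (\ref{Eq:N}) selects two
velocities at azimuths $\pm\phi$, each with weight
$\kappa^3/(q\sin\theta\sin\phi)$. By (\ref{Eq:vDv}) the nonzero eigenvalues
are
\begin{equation}
\mu_\pm=\pm\frac{2\kappa^3\sin\phi}
{\sin\theta\,(1-\sin^2\theta\cos^2\phi)}\ .
\end{equation}
The angular integrals in (\ref{Eq:general}) give $2^{10/3}\kappa^4I$, where
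\begin{equation}
I=\int_0^{\pi/2}\!\!d\theta\int_0^{\pi/2}\!\!d\phi\,
\frac{\sin^{2/3}\theta\,\sin^{7/3}\phi}
{(1-\sin^2\theta\cos^2\phi)^{4/3}}\ .
\end{equation}
Expanding the denominator leads to the Gauss series
${}_2F_1(\frac56,\frac12;\frac{13}6;1)$ and to
$I=\frac\pi4[\Gamma(\frac56)/\Gamma(\frac43)]^2$. Hence
\begin{equation}
\sKS=\frac{2^{1/3}}{8\sqrt3\,\pi}
\left[\frac{\Gamma(5/6)}{\Gamma(4/3)}\right]^2d_A\kappa^4
\simeq0.0462\,d_A\kappa^4\ .
\end{equation}
This is only 23\% below the isotropic value at the same density.

In a fixed volume, overoccupied CYM fields approach a self-similar cascade
with $Q\propto t^{1/7}$ and $f(Q)\propto t^{-4/7}$~\cite{Cascade}. Then
$\eta\to0$ and $n\propto t^{-1/7}$. Our expansion therefore becomes
accurate at late times even if the initial field is strong, and it predicts
\begin{equation}
\sKS\propto t^{-4/21}\ ,
\end{equation}
with the normalization fixed by (\ref{Eq:main}).

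In equilibrium on the lattice, $f=T/\omega_\bp$ with
$\omega_\bp^2=(4/a^2)\sum_i\sin^2(p_ia/2)$. All $\mu_k$ are then
proportional to $g^2N_cT/a^2$, and
\begin{equation}
\sKS=c_\mathrm{L}\,d_A\left(g^2N_cT/a^2\right)^{4/3}\ .
\label{Eq:lattice}
\end{equation}
The pure number $c_\mathrm{L}>0$ is defined by (\ref{Eq:N}) and
(\ref{Eq:general}) and is the same for all $N_c$. We have not evaluated it
numerically. Since $\varepsilon=2d_AT/a^3$, the ratio
$\sKS/(g^2\varepsilon)$ vanishes as $(g^2Ta)^{1/3}$, in contrast to
(\ref{Eq:linear}).

If the largest exponent is proportional to $g^2T$~\cite{MT},
Eq.~(\ref{Eq:lattice}) implies that $a^3\sKS/\lambda_\mathrm{max}$ grows as
the cube root of the energy. On a $3^3$ lattice Gong found the values
$1.3$, $1.7$ and $2.0$ at plaquette energies $1.67$, $3.21$ and $4.25$, and
attributed the drift to the small volume~\cite{Gong}. The trend agrees with
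ours, but these energies are too high for a quantitative test.

Our result does not contradict the data of Ref.~\cite{Kunihiro}. Their
discretization does not preserve the Gauss law, so it lies outside our
derivation. Moreover, at their matching point $g^2Ta\simeq6$,
Eq.~(\ref{Eq:kappaf}) gives $\kappa a>2$. The number of strongly stretched
modes is then limited by the lattice, which is consistent with the factor
$a^{-3}$ in (\ref{Eq:quarter}).

\subsection{Equilibration time for SU(3)}

We adopt the definition $\tau_\mathrm{eq}=s_\mathrm{eq}/\sKS$ of
Ref.~\cite{Kunihiro}, but no longer need to match a lattice spacing. We
give the classical waves a Bose spectrum, for which
\begin{align}
\kappa^3&=\frac{2\zeta(3)}{\pi^2}\,g^2N_cT^3\ ,\qquad
m^2=\frac13\,g^2N_cT^2\ ,\nn
s_\mathrm{eq}&=\frac{4\pi^2}{45}\,d_AT^3\ .
\end{align}
At leading order,
\begin{equation}
\tau_\mathrm{eq}\simeq\frac{95.6}{(g^2N_c)^{4/3}\,T}\ .
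\label{Eq:tau}
\end{equation}
This is the time scale for filling phase space at a given spectrum. At weak
coupling it lies between the damping time $1/(g^2T)$ and the time
$1/(g^4T)$ in which the spectrum itself relaxes.

For $N_c=3$ and $g^2=4$, Eq.~(\ref{Eq:tau}) gives $3.5/T$, or 2.0 fm/$c$ at
$T=350$ MeV. The second term of (\ref{Eq:main}) lowers the rate by 41\% and
raises the time to $5.9/T$, or 3.3 fm/$c$. The lattice estimate $5/T$ lies
between these values. At this coupling $m$ exceeds $\kappa$ and the
occupation numbers are of order one, so both numbers are extrapolations.

\section{Summary}

We have calculated the KS entropy of weakly coupled classical Yang-Mills
fields from a fluctuation determinant with Feynman boundary conditions.
These conditions prevent the cancellation that reduces the usual plasma
response to the Debye scale. The determinant is consequently dominated by
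the larger scale $\kappa\propto(g^2n)^{1/3}$, where perturbation theory
applies.

The leading term is Eq.~(\ref{Eq:general}) for a general spectrum and
$0.06035\,(N_c^2-1)\kappa^4$ for an isotropic one. We have checked it by a
direct calculation of the stretching factors and against the gluon cross
section, and we have obtained the next term in closed form. The lattice
spacing, the main uncertainty of the earlier estimate, has dropped out. The
associated equilibration time scales as $g^{-8/3}/T$.

The calculation does not determine the individual exponents, and it does not
cover the earliest glasma stage, where $\eta\sim1$. We have performed no
simulations. A test would require the Lyapunov sum on a gauge invariant
lattice with $\kappa a\ll1$ and a side much longer than $1/\kappa$. The
self-similar cascade is a suitable setting, because there
Eq.~(\ref{Eq:main}) has no free parameter once the spectrum is measured.

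\end{document}
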